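\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\title{$C^0$-Stability of Entropy in Two Degrees of Freedom\\ via Adiabatic Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a surface, the topological entropy of a Hamiltonian diffeomorphism is lower semicontinuous for Hofer's metric. We prove a counterpart for autonomous flows in dimension four. Let $H$ have an energy level of contact type and of positive entropy, satisfying a non-degeneracy condition which is open and dense. Then every smooth function uniformly close to $H$ has positive entropy on almost every nearby level, and on some level it loses arbitrarily little entropy. Nothing is assumed about the perturbed levels: their topology may change, and they need not be of contact type. The proof stretches exponentially many holomorphic cylinders along all levels at once. A Montel-type theorem controls the braids which collapse in the limit.
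\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

Let $(M,\omega)$ be a symplectic manifold. A smooth function $H$ on $M$ defines a vector field by $\iota_{X_H}\omega=-dH$. This field depends on the derivative of $H$, so two functions which are uniformly close may have very different flows. Their time-one maps are, however, close in Hofer's metric. Polterovich asked what stability the topological entropy has with respect to this metric. For surfaces, Alves and Meiwes \cite{AM} proved that it is lower semicontinuous, because braids of periodic orbits persist. Morabito \cite{Mor} recovered this on the disc by means of generating functions.

We study the question in dimension four, for autonomous Hamiltonians: \emph{can a uniformly small change of the Hamiltonian destroy chaos in a system with two degrees of freedom?} The energy levels are three-dimensional, so closed orbits are still linked. But a level of the perturbed function is an arbitrary separating hypersurface in a thin shell. It may be disconnected or have extra handles, and it need not carry any contact or stable Hamiltonian structure.

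From now on $\dim M=4$. Let $S$ be a compact, connected, regular component of $H^{-1}(E_0)$. It is of \emph{contact type} if $\omega$ has a primitive near $S$ which does not vanish on $X_H$.

\begin{defn}\label{defn:adm}
We call $S$ admissible if it is of contact type and has a $\partial$-strong Birkhoff section whose boundary orbits are non-degenerate.
\end{defn}

The terminology is recalled in Section \ref{sec:birk}. Cristofaro-Gardiner and Edtmair \cite{CGE} have shown that every level of contact type has a $\partial$-strong Birkhoff section. For such a level, admissibility therefore only asks that finitely many closed orbits be non-degenerate. It is a $C^\infty$-open and dense condition among levels of contact type.

Fix a neighbourhood $U$ of $S$ on which $H$ is a trivial fibration over an open interval, with fibre $S$. For $F\in C^\infty(U)$ put $\|F-H\|=\sup_U|F-H|$. If this is small and $E$ is near $E_0$, the level $F^{-1}(E)\subset U$ is compact. We write $h_F(E)$ for the topological entropy of the flow of $X_F$ on it.

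\begin{thm}\label{thm:A}
Let $S$ be admissible with $h_H(E_0)>0$. There is $\varepsilon>0$ such that every smooth $F$ with $\|F-H\|<\varepsilon$ satisfies $h_F(E)>0$ for almost every $E\in(E_0-\varepsilon,E_0+\varepsilon)$.
\end{thm}

Our second result gives the sharp constant.

\begin{thm}\label{thm:B}
Let $S$ be admissible and let $0<h_0<h_H(E_0)$. There are $a<b$ arbitrarily close to $E_0$, and $\varepsilon>0$, such that every smooth $F$ with $\|F-H\|<\varepsilon$ satisfies
\[
\frac1{b-a}\int_a^b\frac{dE}{h_F(E)}\leq\frac1{h_0}.
\]
\end{thm}

\begin{rem}
If $F=\chi\circ H$ with $\chi$ increasing, then $h_F(\chi(E))=\chi'(E)h_H(E)$. A function $\chi$ uniformly close to the identity may have a critical point anywhere, so no lower bound holds on every level. On the other hand, $\int dE/h$ is unchanged when $\chi'>0$. This is why the harmonic mean appears.
\end{rem}

Theorem \ref{thm:B} immediately gives lower semicontinuity.

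\begin{cor}\label{cor:lsc}
If $S$ is admissible and $h_0<h_H(E_0)$, every smooth function sufficiently close to $H$ in the supremum norm has a compact energy level in $U$ of entropy at least $h_0$.
\end{cor}

\begin{cor}\label{cor:mech}
Let $H=\frac12|p|^2+V(q)$ on the cotangent bundle of a Riemannian surface. Theorems \ref{thm:A} and \ref{thm:B} apply to every compact regular level component which has positive entropy and only non-degenerate closed orbits. In particular, its entropy survives uniformly small changes of the potential, of the metric and of the magnetic potential.
\end{cor}
\begin{proof}
For small $\delta>0$, the primitive $p\,dq-\delta\,d\langle p,\nabla V\rangle$ takes on $X_H$ the positive value $|p|^2+\delta|\nabla V|^2-\delta\operatorname{Hess}V(p,p)$. So the level is of contact type, and it is admissible by \cite{CGE}.
\end{proof}

The non-degeneracy assumption here holds for a generic potential \cite{Ber}.

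\begin{rem}
The hypotheses concern $H$ alone, and $F$ is any autonomous Hamiltonian. We do not know whether admissibility can be dropped, and we make no claim about time-dependent perturbations.
\end{rem}

Section \ref{sec:pre} collects the results we quote. In Section \ref{sec:setup} we carry a link of closed orbits, and the orbits of a horseshoe in its complement, across the shell as holomorphic cylinders. In Section \ref{sec:A} we slice these cylinders by the levels of $F$ and prove Theorem \ref{thm:A}. The main difficulty is that many slices may converge to one closed orbit, so that their topology is lost. In Section \ref{sec:B} we sharpen the bound on the area of the cylinders and prove Theorem \ref{thm:B}.

\subsection{Relations to other work}

The closest earlier result is due to Alves, Dahinden, Meiwes and Pirnapasov \cite{ADMP}. They prove that the entropy of three-dimensional Reeb flows is $C^0$-lower semicontinuous at an open and dense set of contact forms. This is the case of Corollary \ref{cor:lsc} in which $H$ and $F$ are both homogeneous functions on a symplectisation, so that the perturbed levels are graphs over $S$ and are of contact type. We borrow from them the idea of following the cylinders over a link through a homotopy. Counting cylinders in a link complement goes back to Momin \cite{Mom}, and its relation to entropy to Alves--Pirnapasov \cite{AP} and Meiwes \cite{Mei}. For further results on surfaces see \cite{Hut,AMS}.

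Stretching along a whole interval of levels is an idea of Fish and Hofer \cite{FH}, developed by Prasad \cite{Pra}. It was used there to find closed orbits on almost every level. Here we must also keep track of their homotopy classes. In \cite{ADMP} collapsing strands are handled with Siefring's asymptotic formulas, which are not available in an adiabatic limit. Lemma \ref{lem:ratio} replaces them. It is close in spirit to J\"oricke's relation between the conformal module and the entropy of a braid \cite{Jor}.

\section{Technical prerequisites}\label{sec:pre}

Closed orbits include multiple covers, unless they are called simple.

\subsection{Entropy and closed orbits}

By a \emph{horseshoe} we mean a locally maximal hyperbolic set $K$ on which the flow is conjugate to a suspension of a transitive subshift of finite type, with entropy $h_K>0$. We use three classical facts.
\begin{itemize}
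\item $K$ has $e^{(h_K+o(1))T}$ simple closed orbits of period at most $T$.
\item $K$ contains horseshoes of entropy arbitrarily close to $h_K$ which avoid finitely many given closed orbits.
\item $K$ persists under $C^1$-small perturbations, and the periods of its closed orbits change by factors uniformly close to $1$.
\end{itemize}
The next two theorems concern a smooth flow without rest points on a closed $3$-manifold $Y$.

\begin{thm}[Bowen \cite{Bow}, Alves--Pirnapasov \cite{AP}; see {\cite[Section 1.1]{Mei}}]\label{thm:AP}
Let $L$ be a finite union of closed orbits. Let $n(T)$ be the number of free homotopy classes of $Y\setminus L$ which contain a closed orbit of period at most $T$. Then $\limsup_{T\to\infty}\frac1T\log n(T)\leq\htop$.
\end{thm}

\begin{thm}[Meiwes {\cite[Theorem 4]{Mei}}]\label{thm:Mei}
If $0<h_1<\htop$, there are a link $L$ of hyperbolic closed orbits and a horseshoe $K\subset Y\setminus L$ with $h_K>h_1$, such that each closed orbit in $K$ is the only closed orbit of the flow in its free homotopy class in $Y\setminus L$.
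\end{thm}

We also need two facts which allow us to assume that $F$ is generic.

\begin{thm}[Robinson \cite{Rob}]\label{thm:Rob}
For a $C^\infty$-dense set of Hamiltonians, all but countably many closed orbits are non-degenerate in their energy level.
\end{thm}

\begin{lem}\label{lem:usc}
Suppose $F^{-1}[a,b]$ is compact, and $F_j\to F$ uniformly and in $C^\infty_{\mathrm{loc}}$. Then $h_F$ is upper semicontinuous on $(a,b)$, and $\limsup_jh_{F_j}(E)\leq h_F(E)$ for $E\in(a,b)$.
\end{lem}
\begin{proof}
By Newhouse \cite{New}, for $C^\infty$ systems the metric entropy is upper semicontinuous in the measure, and $\htop$ is upper semicontinuous in the system. The first fact and the variational principle give the first claim. Apply the second fact to the fields $\beta(F_j)X_{F_j}$, where $0\leq\beta\leq1$, $\beta(E)=1$ and $\beta$ is supported in $[E-\delta,E+\delta]$. This gives $\limsup_jh_{F_j}(E)\leq\sup_{|E'-E|\leq\delta}h_F(E')$. Now let $\delta\to0$.
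\end{proof}

\subsection{Birkhoff sections}\label{sec:birk}

A \emph{Birkhoff section} is a compact immersed surface, with boundary on closed orbits and with interior embedded and transverse to the flow, which every orbit meets in bounded time. It is \emph{$\partial$-strong} if it is also transverse to the linearised flow on the tori obtained by blowing up its boundary orbits. Non-degenerate orbits persist, and so does transversality on the blow-up. Hence levels close to an admissible level are admissible; see \cite{CDHR}.

\begin{lem}\label{lem:data}
Let $S$ be admissible, of entropy greater than $h_1>0$. There are a link $L$ of non-degenerate simple closed orbits and a horseshoe $K\subset S\setminus L$ with $h_K>h_1$, with the following properties. Here $G=\pi_1(S\setminus L)$, and $T(\gamma)$ is the period of $\gamma$.
\begin{itemize}
\item[(i)] No closed orbit in $S\setminus L$ is contractible there.
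\item[(ii)] Each closed orbit in $K$ is the only closed orbit in its free homotopy class in $S\setminus L$.
\item[(iii)] The fundamental group of the torus around each component of $L$ injects into $G$.
\item[(iv)] There are a conjugation-invariant function $|\cdot|$ on $G$ and a constant $c$ such that $|\gamma|\leq c\,T(\gamma)$ for all closed orbits $\gamma\subset K$, and every subgroup generated by two commuting elements has at most $c(1+R)^2$ elements with $|g|\leq R$.
\end{itemize}
\end{lem}
\begin{proof}
Add the boundary of the Birkhoff section to the link of Theorem \ref{thm:Mei}. If necessary add orbits of the horseshoe, so that $L$ has at least three components. Then shrink the horseshoe so that it avoids $L$. Property (ii) is preserved. A closed orbit off $L$ has positive intersection number with the section, which gives (i).

The exterior of $L$ fibres over the circle, and the fibre has negative Euler characteristic. So the exterior is a Haken manifold with non-empty incompressible toral boundary, which gives (iii). By Leeb \cite{Leeb}, every such manifold has a metric of non-positive curvature with totally geodesic boundary. Let $|g|$ be the translation length of $g$ on the universal cover. It is bounded below on $G\setminus\{1\}$, and $|\gamma|\leq c\,T(\gamma)$ because $K$ is compact. By the flat torus theorem \cite[II.7.1]{BH}, a subgroup as in (iv) acts as a lattice of translations on a flat of dimension at most two. The count in (iv) follows.
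\end{proof}

An element of $G$ is \emph{peripheral} if it is conjugate into one of the subgroups in (iii). Let $\Gamma$ be the set of non-peripheral simple closed orbits in $K$, and let $\Gamma_T$ consist of those of period at most $T$. By (ii) and (iv), only $O(T^2)$ orbits of period at most $T$ are excluded, so
\begin{equation}\label{eq:growth}
\#\Gamma_T=e^{(h_K+o(1))T}.
\end{equation}

\subsection{Holomorphic curves}

We use the standard theory of punctured holomorphic curves with non-degenerate contact ends: SFT compactness \cite{BEHWZ}, generic transversality for simple curves \cite{Wen}, and positivity of intersections and the adjunction formula \cite{Sie}.

Away from contact ends we use target-local Gromov compactness \cite{Fish}. It says that proper curves of bounded area and genus, holomorphic for a $C^\infty$-convergent sequence of almost complex structures, have a subsequence which converges in the sense of Gromov over any slightly smaller region of the target. No symplectic form is needed.

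\begin{lem}\label{lem:trivial}
Let $X$ be a nowhere vanishing vector field on a closed $3$-manifold $Y$, and let $\xi$ be a complementary plane field. On $(-R,R)\times Y$, let $J$ be a translation-invariant almost complex structure preserving $\langle\partial_s,X\rangle$ and $\xi$. Let $\varpi$ be a $2$-form with kernel $\langle\partial_s,X\rangle$ which is positive on $\xi$.

Suppose $J_j\to J$ and $\varpi_j\to\varpi$ in $C^\infty$. Let $Z_j$ be proper $J_j$-curves of genus zero and bounded area, with $\limsup\int_{Z_j}\varpi_j\leq0$. Then a subsequence converges, locally in the Hausdorff sense and as currents, to a finite union of cylinders over closed orbits of $X$, with multiplicities.
\end{lem}
\begin{proof}
Take a limit curve. The form $\varpi$ is non-negative on it and has integral zero, so the curve is tangent to $\langle\partial_s,X\rangle$. Its image is closed, and is open in every leaf of this foliation. It is therefore a union of leaves. Since its area is finite, these leaves are finitely many cylinders over closed orbits.
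\end{proof}

\section{Setup: holomorphic cylinders in a link complement}\label{sec:setup}

Fix $S,L,K$ as in Lemma \ref{lem:data}. Let $\lambda$ be the contact form induced on $S$ by a primitive of $\omega$. Changing the signs of $H$ and $F$ if necessary, we assume $\lambda(X_H)>0$. A neighbourhood of $S$ is then identified with a neighbourhood of $\{r=0\}$ in the symplectisation
\[
\R\times S,\qquad \Lambda=e^r\lambda,\qquad\omega=d\Lambda,
\]
and $H$ increases with $r$. The action $A(\gamma)=\int_\gamma\lambda$ of a closed orbit is comparable to $T(\gamma)$.

\begin{defn}\label{defn:thin}
A compact set $W\subset\R\times S$ is $\kappa$-thin if the following holds for every $T$ and every $\omega$-compatible almost complex structure near $W$. There is a compatible structure on $\R\times S$ agreeing with it on $W$, and there are proper holomorphic cylinders $C_\ell$ $(\ell\in L)$ and $C_\gamma$ $(\gamma\in\Gamma_T)$, each joining the two ends of $\R\times S$, such that:
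\begin{itemize}
\item[(a)] $C=\bigcup_\ell C_\ell$ is embedded and disjoint from every $C_\gamma$, and some isomorphism $\pi_1((\R\times S)\setminus C)\cong G$ takes the loop around each $C_\gamma$ to the class of $\gamma$;
\item[(b)] $\int_{C_\gamma\cap W}\omega\leq\kappa\,T(\gamma)$;
\item[(c)] for $\beta\in L\cup\Gamma_T$ we have $\int_{C_\beta\cap W}\omega\leq c_\beta$, and $\sum_i|\int_{\partial D_i}\Lambda|\leq c_\beta$ for any disjoint discs $D_i$ in the domain of $C_\beta$ whose boundaries map to $W$.
\end{itemize}
The constants $c_\beta$ must not depend on $T$ or on the almost complex structure.
\end{defn}

\begin{prp}\label{prp:thin}
There is $\rho>0$ such that every compact subset of $(0,\rho)\times S$ is $\kappa$-thin for some $\kappa$.
\end{prp}

\subsection{Two lemmas on the ends}

Choose disjoint closed tubular neighbourhoods $N_\ell$ of the components of $L$, disjoint from $K$. We take them so thin that $\ell$ is the only closed orbit in $N_\ell$ of action at most $\frac32A(\ell)$. Put $N=\bigcup N_\ell$.

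For a contact form $C^\infty$-close to $\lambda$, we denote the continuations of $L$, $K$ and their orbits by the same letters. The above properties of $N$ remain true. For any link $L'$ which is $C^1$-close to $L$, we identify $\pi_1(S\setminus L')=\pi_1(S\setminus N)=G$. Given $T$ and $B$, consider the following condition on such a contact form.
\begin{itemize}
\item[$(*)$] A closed orbit in $S\setminus L$ of action at most $B$ is not contractible there. If it is homotopic there to some $\gamma\in\Gamma_T$, it equals $\gamma$.
\end{itemize}

\begin{lem}\label{lem:break}
Consider a contact form satisfying $(*)$. Let $L_j\to L$ in $C^1$, and let loops $x_j\subset S\setminus L_j$ converge to a closed orbit $\beta$ of action at most $B$. Let $\gamma\in\Gamma_T$. If each $x_j$ is trivial in $G$ or conjugate to $\gamma$, then $\beta=\gamma$.

Moreover, if a form satisfies (i) and (ii), then for any given $T$ and $B$ all sufficiently close forms satisfy $(*)$.
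\end{lem}
\begin{proof}
If $\beta$ covers a component of $L$, then $x_j$ is peripheral, and it is non-trivial by (iii). This is excluded. So $\beta$ avoids $L$ and is homotopic to $x_j$, and $(*)$ gives $\beta=\gamma$.

For the last claim, take a sequence of offending orbits. By the first claim a subsequence converges to some $\gamma\in\Gamma_T$. As $\gamma$ is non-degenerate, these orbits are eventually its continuations, and they do not offend.
\end{proof}

Fix a cylindrical almost complex structure $J_0$ for $\lambda$, and the associated translation-invariant metric.

\begin{lem}\label{lem:confine}
There is $\delta_0>0$ with the following property. Let $J$ be an almost complex structure on $(0,\infty)\times S$ which is $\delta_0$-close to $J_0$ in $C^\infty$ over each unit interval. Let $Z$ be a proper $J$-curve of genus zero which lies in $\R\times\operatorname{int}N_\ell$ above some height. Suppose that over each unit interval $Z$ has area at most $\frac54A(\ell)$ and $\int d\lambda\leq\delta_0$. Then $Z\cap\{r\geq1\}\subset\R\times\operatorname{int}N_\ell$. The symmetric statement holds at the negative end.
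\end{lem}
\begin{proof}
Take counterexamples with $\delta_0\to0$. Choose on each a highest point outside $\R\times\operatorname{int}N_\ell$, and translate it to height $0$. By Lemma \ref{lem:trivial}, these points accumulate on a limit cylinder $(-1,1)\times\beta$ with $A(\beta)\leq\frac54A(\ell)$. The upper half of this cylinder lies in $\R\times N_\ell$, so $\beta=\ell$. But $\ell\subset\operatorname{int}N_\ell$, a contradiction.
\end{proof}

\subsection{Construction of the cylinders}

\begin{proof}[Proof of Proposition \ref{prp:thin}]
The number $\rho$ will be small in terms of $\delta_0$ and $L$ only. Let $W$ and $T$ be given. By Lemma \ref{lem:break}, there is a non-degenerate form $\lambda_-=e^{f_-}\lambda$, as close to $\lambda$ as we wish, which satisfies $(*)$ with $B=2\max_{\Gamma_T}A$. Replace $r$ by $r-f_-$. Then $\Lambda=e^r\lambda_-$, and $W$ still lies in $(0,\rho)\times S$. In this proof actions refer to $\lambda_-$.

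Let $J_-$ be a cylindrical structure for $\lambda_-$ close to $J_0$. Let $\mathcal J$ be the contractible space of compatible structures equal to $J_-$ outside $(0,\rho)\times S$. Extend the given structure on $W$ to some $J\in\mathcal J$, and join $J_-$ to $J$ by a path $(J_\tau)_{\tau\in[0,1]}$ in $\mathcal J$. All perturbations below are made in a collar $O=(0,r_0)\times S$ disjoint from $W$. Every cylinder we consider crosses $O$ and has simple asymptotic orbits, so these perturbations suffice for transversality.

\emph{Step 1: energy.} Put $\bar\Lambda=e^{\bar r}\lambda_-$, where $\bar r=\min(\max(r,0),\rho)$. Let $Z$ be a cylinder from an orbit $\beta$ to itself, holomorphic for an element of $\mathcal J$. Then $d\bar\Lambda\geq0$ on $Z$. By Stokes' theorem,
\begin{equation}\label{eq:energy}
\int_Zd\bar\Lambda=(e^\rho-1)A(\beta),\qquad A(\beta)\leq\int_{Z\cap\Sigma}\bar\Lambda\leq e^\rho A(\beta)
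\end{equation}
for every graph $\Sigma$ over $S$ transverse to $Z$. This gives (c), and (b) for some $\kappa$.

\emph{Step 2: the link.} Take $\beta=\ell$. For small $\rho$, \eqref{eq:energy} shows that Lemma \ref{lem:confine} applies to $Z$ above $r=\rho$ and below $r=0$. Consider an SFT limit of such cylinders. Its breaking orbits lie in $N_\ell$, and between two consecutive levels their total action is at most $e^\rho A(\ell)$. So there is exactly one, namely $\ell$. All symplectisation levels are then trivial, and no breaking occurs. Exactness excludes spheres.

Consider the tuples $(\tau,(C_\ell)_{\ell\in L})$, where $C_\ell$ is a $J_\tau$-cylinder of index zero from $\ell$ to $\ell$. After a generic perturbation of $J_\tau$ for $\tau>0$, they form a compact $1$-manifold with boundary over $\tau\in\{0,1\}$. The only element over $\tau=0$ is $\R\times L$, which is regular. It is therefore joined by an arc $(J^\sigma,C^\sigma)_{\sigma\in[0,1]}$ to an element over $\tau=1$.

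By positivity of intersections and the adjunction formula, each $C^\sigma$ is embedded. Its ends converge to $\R\times L$ in $C^1$, uniformly in $\sigma$. Isotopy extension now identifies $\pi_1((\R\times S)\setminus C^\sigma)$ with $G$, compatibly with the inclusions of $\{r\}\times(S\setminus N)$ for $|r|$ large.

\emph{Step 3: the horseshoe.} Perturb $J^\sigma$ generically in $O\setminus C^\sigma$, for $\sigma>0$. For $\gamma\in\Gamma_T$ consider the pairs $(\sigma,Z)$, where $Z$ is a $J^\sigma$-cylinder from $\gamma$ to $\gamma$. Let $\mathcal M$ be the connected component of $(0,\R\times\gamma)$. It is a $1$-manifold. Since $\gamma$ avoids $L$, the intersection number of $Z$ with $C^\sigma$ is constant along $\mathcal M$, hence zero. So $Z$ is disjoint from $C^\sigma$.

We claim that $\mathcal M$ is compact. In an SFT limit every component has exactly one positive puncture. Each breaking circle, oriented by its orbit, is therefore either contractible in $Z$ or homotopic in $Z$ to $\gamma$. It can be placed in a slice $\{r\}\times S$ with $|r|\to\infty$, where the slice of $C^\sigma$ tends to $L$. By Lemma \ref{lem:break} its orbit is $\gamma$. As in Step 2, no breaking occurs.

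Since $\mathcal M$ has a single point over $\sigma=0$, it has a point $(1,C_\gamma)$. The curves $C=C^1$ and $C_\gamma$ satisfy (a).
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Both theorems rest on the following inequality.

\begin{prp}\label{prp:main}
Let $F\colon\R\times S\to\R$ be smooth, with $F<a$ near the negative end and $F>b$ near the positive end. If $W=F^{-1}[a,b]$ is $\kappa$-thin, then
\[
\int_a^b\frac{dE}{h_F(E)}\leq\frac{\kappa}{h_K}.
\]
\end{prp}

We may assume that almost every level of $F$ in $[a,b]$ is regular and has only non-degenerate closed orbits. Indeed, the general case then follows on every smaller interval from Theorem \ref{thm:Rob}, Lemma \ref{lem:usc} and Fatou's lemma. Write $X=X_F$.

\subsection{Stretching along all levels}

Fix a large number $P$. Almost every level has finitely many simple closed orbits of period at most $P$. They continue smoothly in $E$, and their continuations include all such orbits on nearby levels. Along each family, the derivative of the action $\int\Lambda$ in $E$ is the period, so the action vanishes at most once.

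We can thus choose a finite union $I\subset(a,b)$ of disjoint compact intervals of regular values, with $|[a,b]\setminus I|\leq1/P$, and a number $\alpha>0$, with the following property. Over each of these intervals there are finitely many disjoint families of simple closed orbits, which contain all those of period at most $P$, and whose actions satisfy $|\int\Lambda|\geq2\alpha$.

Surround these families by disjoint \emph{tubes} with coordinates $(E,t,z)$, where $t\in\R/\Z$ and $z\in\D$. We require that $F=E$, that the orbits lie in $\{z=0\}$, that $dt(X)>0$, and that $\omega$ is positive on the $z$-discs.

On $F^{-1}(I)$ choose a $1$-form $\theta$ with $\theta(X)=1$ and a function $g>0$, such that $g=1/dt(X)$ and $\theta=g\,dt$ in the tubes. Put $\xi=\ker dF\cap\ker\theta$. Let $V$ be the vector field $\omega$-orthogonal to $\xi$ with $dF(V)=1$ and $\theta(V)=0$. Then
\[
\omega=dF\wedge\theta+\omega_\xi,\qquad\ker\omega_\xi=\langle V,X\rangle.
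\]
Choose a compatible complex structure $j$ on $\xi$, equal to $i$ in the tubes. For $k\geq1$ define
\[
J_kV=kgX,\qquad J_k|_\xi=j,
\]
and extend $J_k$ to a compatible structure near $W$. Both summands of $\omega$ are non-negative on $J_k$-curves in $F^{-1}(I)$. Definition \ref{defn:thin}, with $T=k$, gives cylinders $C^k=\bigcup C_\ell^k$ and $C_\gamma^k$.

Let $Z$ be one of these cylinders, and let $E\in I$ be a regular value of $F|_Z$. The slice $Z\cap F^{-1}(E)$ is a finite union of loops $x$, on which $\theta$ does not vanish. Parametrise them by $\theta(\dot x)=1$. This orients them as the boundary of $Z\cap\{F\leq E\}$, and
\[
dF\wedge\theta(\dot x,J_k\dot x)=\frac1{kg},\qquad\omega_\xi(\dot x,J_k\dot x)=|\dot x-X|^2 .
\]
By the coarea formula, the function
\[
e_Z(E)=\sum_x\int\big(1+kg\,|\dot x-X|^2\big)\,d\tau
\]
satisfies
\begin{equation}\label{eq:coarea}
\int_{I'}e_Z\,dE\leq\int_{Z\cap F^{-1}(I')}\omega\qquad\text{for every measurable }I'\subset I.
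\end{equation}
If $e_Z$ stays bounded along a sequence of slices with $k\to\infty$, then their loops have bounded period and $\|\dot x-X\|_{L^2}\to0$. So they subconverge to closed orbits or to points.

We also use the maximal function
\[
m_Z(E)=\sup_{\delta>0}\frac1{2\delta}\int_{Z\cap F^{-1}(I\cap[E-\delta,E+\delta])}\omega .
\]
For $Z=C^k_\beta$, the Hardy--Littlewood inequality and (c) give
\begin{equation}\label{eq:HL}
|\{m_Z>y\}|\leq2c_\beta/y\qquad(y>0).
\end{equation}
The same holds for $Z=C^k$, with the constant $c_L=\sum_\ell c_\ell$.

Call $E$ a \emph{branching value} of $C_\beta^k$ if the part of its domain mapped to $W\cap\{|F-E|\leq k^{-1/2}\}$ contains a compact connected subsurface with at least three boundary circles, each satisfying $|\int\Lambda|\geq\alpha$.

\begin{lem}\label{lem:pants}
The branching values of $C^k_\beta$ are covered by intervals of total length at most $4k^{-1/2}c_\beta/\alpha$.
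\end{lem}
\begin{proof}
Take $n$ branching values at mutual distances greater than $2k^{-1/2}$. Their subsurfaces are disjoint. Cutting the cylinder along their boundaries gives a tree of pieces, in which $n$ vertices have degree at least three. The tree has at least $n+2$ leaves, and at most two of them contain an end. The others are disjoint discs, so $n\alpha\leq c_\beta$ by (c). Now take $n$ maximal.
\end{proof}

\subsection{The choice of a level}

We need a single level which is good for arbitrarily long orbits of $\Gamma$. By Sard's theorem and Lemma \ref{lem:pants}, there are measurable sets $I_k\subset I$ with $|I\setminus I_k|\to0$ and the following properties. They consist of regular values of $F$ on all the cylinders at step $k$. For each fixed $\beta$ and large $k$, they contain no branching value of $C_\beta^k$.

Consider the maps into a compact metrisable space
\[
\Phi_k\colon I_k\to I\times[0,\infty]\times\prod_{\gamma\in\Gamma}[0,\infty]^2,\qquad
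E\mapsto\Big(E,\ m_{C^k}(E),\ \big(e_{C_\gamma^k}(E),m_{C_\gamma^k}(E)\big)_\gamma\Big),
\]
where the entries with $\gamma\notin\Gamma_k$ are zero. Pass to a subsequence along which the images of Lebesgue measure converge weakly to a measure $\nu$. Denote the coordinates on the target by $(E,m,(e_\gamma,m_\gamma)_\gamma)$.

The first marginal of $\nu$ is Lebesgue measure on $I$. By \eqref{eq:HL}, all the $m_\gamma$ are finite $\nu$-almost everywhere, and $\nu\{m\geq P\}\leq2c_L/P$. By \eqref{eq:coarea} and (b), $\int e_\gamma\,d\nu\leq\kappa T(\gamma)$. Let $T$ run over the integers and put
\[
\bar e=\liminf_{T\to\infty}\frac1{T\,\#\Gamma_T}\sum_{\gamma\in\Gamma_T}e_\gamma .
\]
Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\int\bar e\,d\nu\leq\kappa .
\end{equation}

\begin{prp}\label{prp:level}
Consider a point of the support of $\nu$ at which $E\in\operatorname{int}I$, $m<P$, and $\bar e$ and all the $m_\gamma$ are finite. Then $1/h_F(E)\leq\bar e/h_K$.
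\end{prp}

The proof ends in Section \ref{sec:count}. Fix such a point, and choose $E_k\in I_k$ such that $\Phi_k(E_k)$ converges to it. Put $Y=F^{-1}(E)$ and $s=k(F-E_k)$. For fixed $R$ and large $k$, the flow of $V$ identifies $\{|s|<R\}$ with $(-R,R)\times Y$. There $J_k$ converges to the structure with $J\partial_s=gX$ and $J|_\xi=j$. The part of one of our curves $Z$ in this region satisfies
\[
\int ds\wedge\theta\leq2R\,m_Z(E_k),\qquad\int\omega_\xi\leq\frac{2R}k\,m_Z(E_k).
\]
So Lemma \ref{lem:trivial} applies to $C^k$ and to each $C_\gamma^k$. We pass to a diagonal subsequence along which all of them converge, for all $R$.

The limit of $C^k$ is $\R\times L'$, with multiplicities, for a link $L'\subset Y$ of closed orbits. Its total period is less than $P$. Hence every component of $L'$ is the core of a tube.

Let $\gamma\in\Gamma$ with $e_\gamma<\infty$. The level $F^{-1}(E_k)$ separates the two ends of $C_\gamma^k$. So its slice contains a loop $x_k^\gamma$ going once positively around the cylinder. These loops cannot shrink to a point. Near a point outside $L'$ they would be contractible in the complement of $C^k$, against (a) and (i). Near a point of $L'$ we have $dt(\dot x)>0$. After a further diagonal extraction, $x_k^\gamma$ therefore converges to a closed orbit
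\[
\gamma'\subset Y\qquad\text{of period at most }e_\gamma .
\]
We say that $\gamma$ \emph{collapses} if $\gamma'$ covers a component of $L'$.

\begin{lem}\label{lem:distinct}
If $\gamma_1\neq\gamma_2$ do not collapse, then $\gamma_1'$ and $\gamma_2'$ are not freely homotopic in $Y\setminus L'$.
\end{lem}
\begin{proof}
A homotopy has compact image, so it avoids a neighbourhood of $L'$. For large $k$, the flow of $V$ turns it into a homotopy from $x_k^{\gamma_1}$ to $x_k^{\gamma_2}$ in $F^{-1}(E_k)\setminus C^k$. By (a), $\gamma_1$ and $\gamma_2$ are conjugate in $G$. This contradicts (ii).
\end{proof}

\subsection{Collapsing strands}

It remains to show that few orbits collapse. We compare three nearby strands through the ratio of their differences. Write $\bar\partial=\partial_s+i\partial_t$.

\begin{lem}\label{lem:ratio}
Let $R_k\to\infty$ and $\delta_k\to0$. Let $w_k\colon[-R_k,R_k]\times\R/q\Z\to\C\setminus\{0,1\}$ be smooth maps such that, for a constant $c$,
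\[
|\bar\partial w_k|\leq c\min(|w_k|,|1-w_k|),\qquad|\bar\partial w_k|\leq c\,|\operatorname{Im}w_k|+\delta_k|w_k|.
\]
Then along a subsequence there are $s_k\in[-R_k,R_k]$ such that $w_k(s_k,\cdot)$ converges, uniformly in the Riemann sphere, either to a constant in $\R\cup\{\infty\}$ or to a loop in $\C\setminus\R$. For finitely many such sequences the same $s_k$ can be used.
\end{lem}
\begin{proof}
\emph{Compactness.} This step uses only the first inequality. On a small disc write $w_k=e^{u_k}\phi_k$ and $1-w_k=e^{v_k}\psi_k$. Here $u_k$ and $v_k$ are Cauchy transforms of bounded functions, so they are bounded in $W^{1,4}\subset C^{1/2}$, while $\phi_k$ and $\psi_k$ are holomorphic without zeros.

Suppose the $\phi_k$ do not form a normal family. By Zalcman's lemma \cite{Zal}, suitable rescalings converge to a non-constant entire function. The rescaled $u_k$ and $v_k$ subconverge to constants. So the rescaled $w_k$ subconverge to a non-constant entire function, which omits $0$ and $1$ by Hurwitz's theorem applied to $\phi_k$ and $\psi_k$. This contradicts Picard's theorem.

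Thus a subsequence of $(w_k)$ converges locally uniformly to a map $w$ on $\R\times\R/q\Z$. By Hurwitz's theorem again, $w$ is one of the constants $0,1,\infty$, or it omits these three values. In the first case we are done. In the second, $w\in W^{1,4}_{\mathrm{loc}}$, and the second inequality gives
\begin{equation}\label{eq:im}
|\bar\partial w|\leq c\,|\operatorname{Im}w|.
\end{equation}

\emph{Translation.} The compactness step also applies to the translates $w(\cdot+n,\cdot)$. Let $w'$ be their limit along a sequence $n_j\to\infty$. We claim that $w'$ is constant or takes no real value.

Suppose instead that $w'$ is non-constant and takes a real value $x_0$. Both $w$ and $w'$ satisfy \eqref{eq:im}, so $|\bar\partial(w-x)|\leq c|w-x|$ for every $x\in\R$, and likewise for $w'$. By the similarity principle \cite[Section 2.3]{MS}, all zeros of $w-x$ and of $w'-x$ are isolated and have positive index. Hence there are a small disc $\Delta$ and a real interval $\mathcal I\ni x_0$ such that $w(\Delta+n_j)\supset\mathcal I$ for large $j$. So $w$ takes each value in $\mathcal I$ more and more often on $[0,n_j]\times\R/q\Z$, uniformly over $\mathcal I$.

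On the other hand, $w$ is bounded in $W^{1,4}$ near $s=n_j$, uniformly in $j$. So we can choose circles near $s=0$ and near $s=n_j$ whose images have bounded length. We may also assume that these images meet $\R$ in a null set, because \eqref{eq:im} implies $\nabla w=0$ almost everywhere on $\{\operatorname{Im}w=0\}$. For almost every $x$, the number of zeros of $w-x$ between the two circles is at most the difference of two winding numbers. The winding number of a loop about $x$ is bounded by the number of times the loop meets the vertical line through $x$. So the integral over $x$ of the number of zeros is bounded by the sum of the two lengths. This is a contradiction, and the claim follows.

Finally take $s_k=n_{j(k)}$, with $j(k)\to\infty$ slowly. All extractions can be made simultaneously for finitely many sequences.
\end{proof}

\begin{lem}\label{lem:collapse}
Only $O(T^2)$ orbits of $\Gamma_T$ collapse.
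\end{lem}
\begin{proof}
Fix a component $o$ of $L'$, and let $n$ be its multiplicity in the limit of $C^k$. This number does not depend on $T$. Fix $T$, and consider the $\gamma\in\Gamma_T$ for which $\gamma'$ covers $o$.

\emph{Step 1: the curves are graphs.} Let $Z$ be one of the $C_\ell^k$ or one of these $C_\gamma^k$, and fix $R$. By Hausdorff convergence, the part of $Z$ in a sufficiently thin tube around $o$ projects properly to $\{(s,t):|s|<R\}$. This projection is holomorphic by the choice of $J_k$. So it is a branched covering.

By \eqref{eq:coarea} and the bound on $m_Z(E_k)$, there are regular heights in $(-R,-R+1)$ and in $(R-1,R)$ at which $e_Z$ is bounded independently of $k$. The loops of these two slices in the thin tube converge to covers of $o$, and so do their actions. They therefore satisfy $|\int\Lambda|\geq\alpha$. A component between the two heights which contains a branch point is planar of negative Euler characteristic, so it has at least three boundary circles. This is impossible, since $E_k$ is not a branching value.

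So the coverings are unbranched over $|s|\leq R_k$, for some $R_k\to\infty$. Lift $t$ to $\R$. In the tube, $C^k$ consists of disjoint graphs $z_1,\dots,z_n$, all of period $n!$ in $t$. The loop $x_k^\gamma$ lies on a graph $z_\gamma$ disjoint from them, whose period $d_\gamma$ is the degree of $\gamma'$ over $o$. If $R_k$ grows slowly enough, all these functions tend to $0$ uniformly.

\emph{Step 2: the ratios.} In the tube write $V=\partial_E+V'$ and $gX=\partial_t+X'$, with $V'$ and $X'$ tangent to the $z$-discs. A graph is $J_k$-holomorphic exactly when
\[
\bar\partial z=V'/k+iX'.
\]
So the difference $D$ of any two of our graphs satisfies
\[
\bar\partial D=p_1(t)D+p_2(t)\overline D+o(1)|D|,
\]
where $p_1$ and $p_2$ come from the linearisation of $X'$ along $o$. For $u\neq v$ in $\{1,\dots,n\}$ put
\[
D=z_\gamma-z_u,\qquad w=\frac{z_v-z_u}{D},\qquad\text{so that}\qquad1-w=\frac{z_\gamma-z_v}{D}.
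\]
Then $w$ omits $0$ and $1$, and both $\bar\partial w/w$ and $\bar\partial w/(1-w)$ are bounded. Moreover
\[
\bar\partial w=p_2\,\frac{\overline D}{D}\,(\overline w-w)+o(1)|w|.
\]
Apply Lemma \ref{lem:ratio} to all triples $(\gamma,u,v)$ at once, with $q=n!\,d_\gamma$. From now on we work at the height $s=s_k$.

\emph{Step 3: the homotopy classes.} Given $\gamma$, let $z_u$ be a strand nearest to $z_\gamma$ at $t=0$. After extraction, $u$ does not depend on $k$. Write $w_v$ for the ratio of the triple $(\gamma,u,v)$. Then $|1-w_v(0)|\geq1$, so the limit of $w_v$ is not a constant in $(0,1]$. By Lemma \ref{lem:ratio}, this limit is either identically $0$ or disjoint from $[0,1]$.

Let $Q$ consist of $u$ and of those $v$ for which $w_v\to0$. Choose $\eta\in(0,1)$ such that all the other limits stay at distance more than $2\eta$ from $[0,1]$. For large $k$, the homotopy
\[
z_u+\sigma(z_\gamma-z_u),\qquad\eta\leq\sigma\leq1,
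\]
avoids every strand, since it meets $z_v$ only where $w_v=\sigma$. At $\sigma=\eta$ the loop lies in
\[
\mathcal A(u,Q)=\Big\{(t,\zeta):\ \max_{v\in Q}|z_v-z_u|<|\zeta-z_u|<\min_{v\notin Q}|z_v-z_u|,\ \ |\zeta-z_u|<\tfrac12\Big\}.
\]
This is a bundle of round annuli over $\R/n!\,\Z$, so its fundamental group is $\Z^2$. It maps to the complement of $C^k$, and it depends on $\gamma$ only through $(u,Q)$.

Fix one large $k$. By (a), each $\gamma^{n!}$ is conjugate into one of at most $n2^n$ subgroups of $G$, each generated by two commuting elements. By (ii) the $\gamma^{n!}$ are pairwise non-conjugate, and by (iv) we have $|\gamma^{n!}|\leq c\,n!\,T$. The count in (iv) shows that there are $O(T^2)$ such $\gamma$. Now sum over the components of $L'$.
\end{proof}

\subsection{Counting orbits}\label{sec:count}

\begin{proof}[Proof of Proposition \ref{prp:level}]
Let $\bar e<e_1<e_2$. For infinitely many $T$, the mean of $e_\gamma$ over $\Gamma_T$ is less than $e_1T$. For these $T$, a proportion at least $1-e_1/e_2$ of $\Gamma_T$ has $e_\gamma\leq e_2T$. By Lemmas \ref{lem:distinct} and \ref{lem:collapse}, at least
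\[
(1-e_1/e_2)\,\#\Gamma_T-O(T^2)
\]
free homotopy classes of $Y\setminus L'$ contain a closed orbit of period at most $e_2T$. Theorem \ref{thm:AP} and \eqref{eq:growth} give $h_F(E)\geq h_K/e_2$. Let $e_2\to\bar e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:main}]
Let $y>0$. Proposition \ref{prp:level} applies at $\nu$-almost every point with $m<P$. With \eqref{eq:fatou}, this gives
\[
\int_a^b\min\Big(\frac1{h_F(E)},y\Big)\,dE\leq\frac\kappa{h_K}+y\,\frac{2c_L+1}{P}.
\]
The constant $c_L$ does not depend on $P$. Let $P\to\infty$, and then $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\rho$ from Proposition \ref{prp:thin}. Multiplying $\omega$ by a constant only rescales time. So we may identify a shell $H^{-1}[E_0-2\varepsilon,E_0+2\varepsilon]\subset U$ with a neighbourhood of $\{\rho/2\}\times S$ in $(0,\rho)\times S$. Suppose $\|F-H\|<\varepsilon$. Then $W=F^{-1}[E_0-\varepsilon,E_0+\varepsilon]$ lies in the interior of the shell, and $F$ extends from the shell to $\R\times S$ without changing $W$. By Propositions \ref{prp:thin} and \ref{prp:main}, $1/h_F$ is integrable on $[E_0-\varepsilon,E_0+\varepsilon]$. In particular it is finite almost everywhere.
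\end{proof}

\section{Area estimates and the proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{The area between two graphs}

The levels of $H$ are graphs over $S$, but in general they are not levels of $r$. The bound \eqref{eq:energy} then loses a constant factor, which we recover by stretching a neck. We keep the notation of Section \ref{sec:setup}.

\begin{prp}\label{prp:sharp}
Let $f>0$ be a sufficiently $C^\infty$-small function on $S$. Suppose that the continuations of $L$ and $K$ satisfy (i) and (ii) for the form $e^f\lambda$, and let $A_f$ denote the action for this form. If $A_f(\gamma)-A(\gamma)<\kappa\,T(\gamma)$ for all $\gamma\in\Gamma$, then every compact set $W\subset\{0<r<f\}$ is $\kappa$-thin.
\end{prp}
\begin{proof}
Fix $T$ and an almost complex structure near $W$. Choose non-degenerate forms $\lambda_-$ near $\lambda$ and $\lambda_+$ near $e^f\lambda$, both satisfying $(*)$ with $B=2\max_{\Gamma_T}A$. They correspond to graphs $S_-$ and $S_+$, which bound a region $W'$. We take them so close that $W\subset\operatorname{int}W'$ and that their actions satisfy
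\begin{equation}\label{eq:gap}
A_+(\gamma)-A_-(\gamma)<\kappa\,T(\gamma)\qquad(\gamma\in\Gamma_T).
\end{equation}
As before, we shift $r$ so that $S_-=\{r=0\}$.

Above $S_+$ choose a coordinate $s\geq0$, $C^\infty$-close to $r$ and equal to $r$ for $r\geq\rho$, such that $\Lambda=e^s\lambda_+$ for $0\leq s\leq\rho/4$. Choose the extension $J\in\mathcal J$ to be cylindrical for $\lambda_+$ on $\{0\leq s\leq\rho/4\}$, and $\delta_0$-close to $J_0$ on $\{s\geq0\}$. This is possible if $f$ is small in terms of $\rho$ and $\delta_0$. Now stretch $\{0<s<\rho/4\}$ to a neck of length $n$. The resulting structures still belong to $\mathcal J$. So the proof of Proposition \ref{prp:thin} gives curves $C$ and $C_\gamma$ satisfying (a) and (c). We take $O\subset W'$, with perturbations tending to zero as $n\to\infty$. It remains to prove (b) for large $n$.

In the stretched coordinate $\tilde s$, the region above $S_+$ is $(0,\infty)\times S$, with a structure $\delta_0$-close to $J_0$. We claim that Lemma \ref{lem:confine} applies there to $C_\ell$. In the neck, \eqref{eq:energy} bounds the integral of $\lambda_+$ over each slice by $e^\rho A_-(\ell)$, and the total integral of $d\lambda_+$ by $(e^\rho-1)A_-(\ell)$. Between the neck and $\{r=\rho\}$, it shows that the area is $O(\rho)$. Above $\{r=\rho\}$ nothing has changed. So the claim holds when $\rho$ is small, and
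\begin{equation}\label{eq:confined}
C\cap\{\tilde s\geq1\}\subset\R\times N .
\end{equation}

Let $n\to\infty$ and pass to SFT limits. Choose heights $\tilde s_n\to\infty$ so slowly that the slices of $C$ and of $C_\gamma$ at $\tilde s_n$ converge to the positive asymptotic orbits of the level lying in the completion of $W'$. For $C_\ell$, these orbits lie in $N_\ell$ and have total action at most $e^\rho A_-(\ell)$. So the slice of $C$ converges to $L$, with multiplicity one.

By \eqref{eq:confined}, a loop in $\{\tilde s_n\}\times(S\setminus N)$ can be moved vertically to the positive end without meeting $C$. Hence every loop in the slice of $C_\gamma$ is trivial or conjugate to $\gamma$, in the sense of Lemma \ref{lem:break}. That lemma, applied to $\lambda_+$, shows that each loop converges to $\gamma$. By \eqref{eq:energy} there is only one loop. Stokes' theorem, with the positivity of $d\lambda_+$ in the neck and of $d\lambda_-$ below $S_-$, now gives
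\[
\int_{C_\gamma\cap W'}\omega\leq\int_{C_\gamma\cap\{\tilde s=\tilde s_n\}}\lambda_+-A_-(\gamma)\ \longrightarrow\ A_+(\gamma)-A_-(\gamma).
\]
Since $\Gamma_T$ is finite, \eqref{eq:gap} gives (b) for some large $n$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}

Property (ii) concerns orbits of all periods, and we do not claim that it is stable under perturbation. A countability argument provides two nearby levels on which it holds for the same link.

\begin{proof}
Choose $h_1$ with $h_0<h_1<h_H(E_0)$. Since horseshoes persist, all levels $S_E$ with $E$ in a small interval around $E_0$ are admissible and have entropy greater than $h_1$. For each such $E$ take $(L_E,K_E)$ from Lemma \ref{lem:data}.

As $K_E$ is locally maximal, it is the maximal invariant subset of $O_E\cap S_E$, where $O_E$ is a finite union of sets from a fixed countable basis of $U$. For uncountably many $E$, the set $O_E$ and the number $n$ of components of $L_E$ are the same. Record each component by one of its points and its period. The pairs $(E,L_E)$ then form an uncountable subset of the second countable space $\R\times(U\times\R)^n$.

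In each basic open set at most one of these pairs has the largest value of $E$. So some pair $(E_-,L_{E_-})$ is a limit of pairs $(E_+,L_{E_+})$ with $E_+>E_-$. When $E_+$ is close to $E_-$, the link $L_{E_+}$ is the continuation of $L_{E_-}$, and $K_{E_+}$ contains the continuation of $K_{E_-}$.

Apply Sections \ref{sec:setup} and \ref{sec:A} to $S_{E_-}$, with $L=L_{E_-}$ and $K=K_{E_-}$. The level $S_{E_+}$ is the graph of a function $f>0$, which tends to $0$ in $C^\infty$ as $E_+\to E_-$. By the previous paragraph, $e^f\lambda$ satisfies (i) and (ii). Fix $c$ with $1<c<h_1/h_0$, and let $\gamma_E$ be the continuation of $\gamma$ to $S_E$. For $E_+$ close enough to $E_-$,
\[
A_f(\gamma)-A(\gamma)=\int_{E_-}^{E_+}T(\gamma_E)\,dE<c\,(E_+-E_-)\,T(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\]
Fix such an $E_+$, for which Proposition \ref{prp:sharp} applies. Put $[a,b]=[E_-+\varepsilon,E_+-\varepsilon]$, with $\varepsilon>0$ so small that $c(E_+-E_-)/h_1\leq(b-a)/h_0$.

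If $\|F-H\|<\varepsilon$, then $F^{-1}[a,b]$ is a compact subset of $\{0<r<f\}$. Extend $F$ from $\{0\leq r\leq f\}$ to $\R\times S$ without changing this set. Propositions \ref{prp:sharp} and \ref{prp:main} give
\[
\int_a^b\frac{dE}{h_F(E)}\leq\frac{c\,(E_+-E_-)}{h_1}\leq\frac{b-a}{h_0}.\qedhere
\]
\end{proof}

\end{document}
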